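\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Hy}{\mathbb H}
\newcommand{\rt}{\tfrac{1}{\sqrt2}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title[Biharmonic hypersurfaces with two principal curvatures]
{A short proof of the classification of biharmonic hypersurfaces with
at most two distinct principal curvatures in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Balmu\c s,
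Montaldo and Oniciuc on proper biharmonic hypersurfaces with at most
two distinct principal curvatures in spheres. Their elimination between
two differential equations is replaced by a comparison of signs at two
zeros of one explicit function. This shows that the mean curvature is
constant, in all dimensions and all space forms at once. The
hypersphere and the Clifford tori are then obtained together from a
reflection of the ambient Euclidean space.
\end{abstract}

\maketitle

\section{Introduction}

A map $\phi:M\to N$ between Riemannian manifolds is {\it harmonic}, in
the sense of J.~Eells and J.H.~Sampson \cite{ES}, when its tension
field $\tau(\phi)$ is zero. It is {\it biharmonic} when it is critical
for the functional $\frac12\int_M|\tau(\phi)|^2v_g$. By a formula of
G.Y.~Jiang \cite{J}, this means that
\begin{equation}\label{eq:jiang}
\Delta\tau(\phi)+\trace R^N(d\phi,\tau(\phi))d\phi=0.
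\end{equation}
A submanifold is {\it proper biharmonic} if its immersion solves
\eqref{eq:jiang} and is not minimal.

The known proper biharmonic hypersurfaces of the unit sphere
$\Sp^{m+1}$ are the open parts of $\Sp^m(\rt)$ and of
$\Sp^{m_1}(\rt)\times\Sp^{m_2}(\rt)$, with $m_1+m_2=m$ and
$m_1\neq m_2$ (see \cite{CMO1,CMO2,J}). A.~Balmu\c s, S.~Montaldo and
C.~Oniciuc \cite[Theorem~4.3]{BMO} showed that there are no others with
at most two distinct principal curvatures. The Euclidean counterpart
is due to I.~Dimitri\'c \cite{D}.

The difficulty lies in proving that the mean curvature is constant. In
\cite{BMO} two second order equations for it are computed with moving
frames. Two linear combinations of them are formed, the case $m=4$ is
treated apart, and one combination is integrated and compared with the
other to produce a polynomial equation. Three earlier results are then
used to identify the hypersurface: a bound on $|H|$ with its equality
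case, a theorem of P.J.~Ryan, and the description of biharmonic
products.

We know of no shorter proof in the later literature. The case of three
principal curvatures \cite{F,AFO} needs a heavier elimination. In 2026
biharmonic hypersurfaces were shown to be minimal in Euclidean space by
Abraham \cite{A}, and in all non-positively curved space forms by
Y.~Fu, M.-C.~Hong and D.~Yang \cite{FHY} and by Z.~Wang \cite{W}. In
the sphere, \cite{FHY,W} bound a non-constant mean curvature from above
but do not exclude it.

Our proof rests on the following picture. Where the mean curvature
$f>0$ has non-zero gradient, $|A|^2$ is a constant multiple of $f^2$.
The equation $\Delta f=(m-|A|^2)f$ would give $|A|^2\leq m$ at a
maximum of $f$ and $|A|^2\geq m$ at a minimum, so the maximum could not
exceed the minimum. A small piece of hypersurface need not contain such
points. But the Gauss and Codazzi equations express $|\grad f|^2$ as an
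explicit function of $f$, and two zeros of that function can play their
role. There is no elimination, no exceptional dimension, and no
coefficient whose exact value matters.

The ingredients have antecedents. The structure equations
\eqref{eq:conn} and \eqref{eq:riccati} are equivalent to those in
\cite{BMO}. The first integral \eqref{eq:G}, and its two positive zeros
in the spherical case, appear in the work of S.~Montaldo, C.~Oniciuc
and A.~P\'ampano on biconservative hypersurfaces
\cite[Sections~3 and~4]{MOP}. Continuing the biharmonic equation
analytically beyond the given hypersurface is a key idea of
\cite{FHY,W}. What we add is the observation that the continued
equation cannot hold at both zeros. No result of these papers is
assumed.

The note has three further sections. The second collects the standard
equations. In the third we prove that the mean curvature is constant in
any space form (Theorem~\ref{th:cmc}). In the fourth we deduce the
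classification (Theorem~\ref{th:class}) by a direct argument of
classical type (compare \cite{C,R}), which needs none of the three
results mentioned above.

\section{Preliminaries}

Throughout, $M^m$ is a connected immersed hypersurface of a space
$\E^{m+1}(c)$ of constant sectional curvature $c$. It need not be
complete or orientable. We write $\eta$ for a local unit normal, $A$
for the shape operator, $f=\frac1m\trace A$, and $H=f\eta$. Our sign
conventions are $\Delta=-\trace\nabla^2$ and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

\subsection{Biharmonic hypersurfaces}

The next characterization is well known (see \cite{CMO1,CMO2}).

\begin{proposition}
The hypersurface $M$ is biharmonic if and only if
\begin{equation}\label{eq:bih}
\Delta f=(mc-|A|^2)f,\qquad A(\grad f)=-\frac m2 f\grad f.
\end{equation}
\end{proposition}

\begin{proof}
As $\tau=mH$, equation \eqref{eq:jiang} reads $\Delta H=mcH$. The
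Codazzi equation gives $\Div A=m\grad f$, hence
$\Delta\eta=m\grad f+|A|^2\eta$ and
\[
\Delta(f\eta)=(\Delta f+|A|^2f)\eta+2A(\grad f)+mf\grad f.
\]
Now take normal and tangent parts.
\end{proof}

\subsection{Hypersurfaces with two distinct principal curvatures}

Suppose that on a connected open set $A$ has exactly two eigenvalues
$\lambda<\mu$ at each point. Their multiplicities $m_1,m_2$ are
constant, because the ordered eigenvalues are continuous. From
\begin{equation}\label{eq:eig}
m_1\lambda+m_2\mu=mf,\qquad m_1m_2(\mu-\lambda)^2=m|A|^2-m^2f^2
\end{equation}
we see that $\lambda$ and $\mu$ are smooth, and hence so are the
eigenbundles $T_\lambda$ and $T_\mu$.

Let $X,Y$ be orthonormal vector fields with $AX=kX$ and $AY=lY$, where
$k,l\in\{\lambda,\mu\}$. The Codazzi equation
$(\nabla_YA)X=(\nabla_XA)Y$ and the Gauss equation become
\begin{gather}
Y(k)X+(k-A)\nabla_YX=X(l)Y+(l-A)\nabla_XY,\label{eq:codazzi}\\
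R(Y,X)X=(c+kl)Y.\label{eq:gauss}
\end{gather}

\section{The mean curvature of biharmonic hypersurfaces with at most
two distinct principal curvatures}

\begin{theorem}\label{th:cmc}
If a biharmonic hypersurface $M$ of $\E^{m+1}(c)$ has at most two
distinct principal curvatures at each point, then $|H|$ is constant.
\end{theorem}

\begin{proof}
Otherwise there is a connected open set on which, for a suitable
$\eta$, we have $f>0$ and $\grad f\neq0$. On this set put
$X=\grad f/|\grad f|$, and let a prime denote differentiation along
$X$. By \eqref{eq:bih}, $AX=\lambda X$ with $\lambda=-\frac m2f<0$.
Thus $\lambda'\neq0$, while $Y(\lambda)=0$ for $Y\perp X$. Since
$\trace A>0$, there is a second principal curvature $\mu>0$.

\smallskip
{\it Step 1: the structure equations.}
If $T_\lambda$ had a local unit section $Y\perp X$, the $Y$-component
of \eqref{eq:codazzi} would give $\lambda'=0$. So $T_\mu=X^\perp$, and
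$\lambda+(m-1)\mu=mf=-2\lambda$. Consequently $\mu$ is a positive
constant multiple of $f$, and
\[
\lambda-\mu=-p\mu,\qquad |A|^2=C\mu^2,
\]
with constants $p=\frac{m+2}{3}>1$ and $C>0$.

Let $Y$ be a local unit section of $T_\mu$. As $\nabla_YX\perp X$,
equation \eqref{eq:codazzi} reads
\[
(\lambda-\mu)\nabla_YX=\mu'Y+(\mu-\lambda)\langle\nabla_XY,X\rangle X.
\]
The last term is the only one along $X$, so $\nabla_XY\perp X$.
Therefore
\begin{equation}\label{eq:conn}
\nabla_XX=0,\qquad \nabla_YX=wY,\qquad\text{where }\
w=\frac{\mu'}{\lambda-\mu}=-\frac{\mu'}{p\mu}.
\end{equation}
The bracket $[Y,X]=wY-\nabla_XY$ is orthogonal to $X$, so
\[
R(Y,X)X=-\nabla_X(wY)-w[Y,X]=-(w'+w^2)Y,
\]
and \eqref{eq:gauss} gives
\begin{equation}\label{eq:riccati}
w'=-(w^2+\lambda\mu+c).
\end{equation}

\smallskip
{\it Step 2: a first integral.}
By \eqref{eq:conn} and \eqref{eq:riccati},
\[
(w^2+\mu^2+c)'=-2w\,(w^2+\mu^2+c),\qquad (\mu^{2/p})'=-2w\,\mu^{2/p}.
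\]
Fix an integral curve $\gamma$ of $X$. Along it
$w^2+\mu^2+c=K\mu^{2/p}$ for some constant $K$, that is,
\begin{equation}\label{eq:G}
(\mu')^2=G(\mu),\qquad\text{where }\
G(s)=p^2s^2\big(Ks^{2/p}-s^2-c\big),\quad s>0.
\end{equation}
Since $\mu'>0$, the values of $\mu$ on $\gamma$ fill an open interval
$J$ on which $G>0$, and $\mu''=\frac12\dot G(\mu)$, where
$\dot G=dG/ds$.

\smallskip
{\it Step 3: the two zeros.}
Being a constant multiple of $f$, the function $\mu$ satisfies
$-\Delta\mu=(C\mu^2-mc)\mu$. On the other hand, by \eqref{eq:conn},
$-\Delta\mu=\Div(\mu'X)=\mu''+(m-1)w\mu'$. Hence
\begin{equation}\label{eq:key}
\frac12\,\dot G(s)-\frac{m-1}{ps}\,G(s)=(Cs^2-mc)\,s
\end{equation}
for $s\in J$. Both sides are real analytic on $(0,\infty)$, so
\eqref{eq:key} holds for every $s>0$.

Let $(a,b)$ be the component of $\{s>0:G(s)>0\}$ that contains $J$.
Since $2/p<2$, the function $G$ is negative for large $s$. Thus $b$ is
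finite, $G(b)=0$ and $\dot G(b)\leq0$, and \eqref{eq:key} gives
\[
Cb^2\leq mc.
\]
In particular $c>0$, so $G$ is also negative for small $s$. Thus $a>0$,
$G(a)=0$ and $\dot G(a)\geq0$, and \eqref{eq:key} gives
\[
Ca^2\geq mc.
\]
This contradicts $a<b$.
\end{proof}

For a non-zero constant $f$, system \eqref{eq:bih} reduces to
$|A|^2=mc$, which forces $c>0$. We thus recover the non-existence
results of \cite{D} and \cite[Theorem~4.2]{BMO}.

\begin{corollary}
In $\R^{m+1}$ and in $\Hy^{m+1}$, every biharmonic hypersurface with at
most two distinct principal curvatures is minimal.
\end{corollary}

\begin{remark}\quad
\begin{itemize}
\item[a)] Step~3 uses only $p>1$ and $C>0$. The exact values give an
independent check that \eqref{eq:key} is impossible. We have
$m-1=3(p-1)$ and $C=(p-1)(p+2)$. The coefficients of $s^3$ on the two
sides are $p(p-3)$ and $C$, and they agree only for $p=\frac12$.
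\item[b)] For $c=1$, the inequality $Cb^2\leq m$ yields
$f^2<\frac{4(m-1)}{m(m+8)}$ along $\gamma$. This is the bound found in
\cite{FHY,W} without any restriction on the principal curvatures. The
opposite inequality at $a$ is available here because $|A|^2$ is
determined by $f$.
\end{itemize}
\end{remark}

\section{The classification in spheres}

We say that $M$ is an {\it open part} of a hypersurface
$\Sigma\subset\Sp^{m+1}$ if, up to an isometry of $\Sp^{m+1}$, its
immersion is a local isometry onto an open subset of $\Sigma$.

\begin{theorem}\label{th:class}
A proper biharmonic hypersurface $M$ of $\Sp^{m+1}$ with at most two
distinct principal curvatures at each point is an open part of
$\Sp^m(\rt)$, or of $\Sp^{m_1}(\rt)\times\Sp^{m_2}(\rt)$ with
$m_1+m_2=m$ and $m_1\neq m_2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:cmc}, $|H|$ is a non-zero constant. Take
$\eta=H/|H|$. Then $f$ is a positive constant, and $|A|^2=m$ by
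\eqref{eq:bih}. We claim that
\begin{equation}\label{eq:inv}
\nabla A=0,\qquad A^2=\id.
\end{equation}

The function $|A-f\id|^2=m(1-f^2)$ is constant. If it is zero, then
$A=\id$ and the claim holds. If not, there are two principal curvatures
$\lambda<\mu$ at every point, and they are constant by \eqref{eq:eig}.
For unit sections $X$ of $T_\lambda$ and $Y$ of $T_\mu$, equation
\eqref{eq:codazzi} becomes
\[
(\lambda-A)\nabla_YX=(\mu-A)\nabla_XY.
\]
The left side lies in $T_\mu$ and the right side in $T_\lambda$, so
both vanish. Thus $\nabla_Y$ preserves $T_\lambda$ and $\nabla_X$
preserves $T_\mu$. The two bundles are orthogonal complements, so both
are parallel, and $\nabla A=0$. In particular $R(Y,X)X\in T_\lambda$,
and \eqref{eq:gauss} gives Cartan's relation $\lambda\mu=-1$. Hence
$A^2=(\lambda+\mu)A+\id$. Taking traces we get $(\lambda+\mu)mf=0$,
which proves \eqref{eq:inv}.

Let $x$ be the position vector of $M$ in $\R^{m+2}$. At each point of
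$M$ define a symmetric involution $S$ of
$\R^{m+2}=TM\oplus\R x\oplus\R\eta$ by
\[
Sx=\eta,\qquad S\eta=x,\qquad SY=-AY\quad(Y\in TM).
\]
For tangent fields $Y,Z$, the flat connection $D$ of $\R^{m+2}$
satisfies $D_Zx=Z$, $D_Z\eta=-AZ$ and
$D_ZY=\nabla_ZY+\langle AZ,Y\rangle\eta-\langle Z,Y\rangle x$. So, by
\eqref{eq:inv},
\begin{gather*}
D_Z(Sx)=-AZ=S(D_Zx),\qquad D_Z(S\eta)=Z=S(D_Z\eta),\\
D_Z(SY)=-A\nabla_ZY-\langle Z,Y\rangle\eta+\langle AZ,Y\rangle x
=S(D_ZY).
\end{gather*}
Therefore $S$ is constant on $M$.

Let $m_1$ and $m_2$ be the dimensions of $\ker(A+\id)$ and
$\ker(A-\id)$, so that $m_1+m_2=m$ and $m_2-m_1=mf>0$. The eigenspaces
\[
V_\pm=\ker(A\pm\id)\oplus\R(x\pm\eta)
\]
of $S$, for the eigenvalues $\pm1$, are fixed orthogonal subspaces of
dimensions $m_1+1$ and $m_2+1$. Write $x=x_++x_-$ with
$x_\pm\in V_\pm$. Then $x_\pm=\frac12(x\pm\eta)$, so $|x_\pm|=\rt$.
Thus $M$ is immersed in $\Sp^{m_1}(\rt)\times\Sp^{m_2}(\rt)$, and its
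image is open there because the dimensions agree. If $m_1=0$, this
product consists of two copies of $\Sp^m(\rt)$, and the connected
hypersurface $M$ lies in one of them.
\end{proof}

\begin{remark}
Conversely, the hypersurfaces in Theorem~\ref{th:class} have $A^2=\id$
and constant $f\neq0$, so they are proper biharmonic by \eqref{eq:bih}.
It is conjectured in \cite{BMO} that the list stays the same with no
hypothesis on the principal curvatures. The present argument does not
decide this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} Abraham, {\it Every biharmonic hypersurface in Euclidean
space is minimal}, preprint, 2026 (cited after \cite{FHY}).

\bibitem{AFO} \c S.~Andronic, Y.~Fu, C.~Oniciuc, {\it On the biharmonic
hypersurfaces with three distinct principal curvatures in space forms},
preprint, 2023.

\bibitem{BMO} A.~Balmu\c s, S.~Montaldo, C.~Oniciuc, {\it
Classification results for biharmonic submanifolds in spheres}, Israel
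J. Math. 168 (2008), 201--220. Theorem numbers refer to
arXiv:math/0701155.

\bibitem{CMO1} R.~Caddeo, S.~Montaldo, C.~Oniciuc, {\it Biharmonic
submanifolds of $\Sp^3$}, Internat. J. Math. 12 (2001), 867--876.

\bibitem{CMO2} R.~Caddeo, S.~Montaldo, C.~Oniciuc, {\it Biharmonic
submanifolds in spheres}, Israel J. Math. 130 (2002), 109--123.

\bibitem{C} \'E.~Cartan, {\it Familles de surfaces isoparam\'etriques
dans les espaces \`a courbure constante}, Ann. Mat. Pura Appl. 17
(1938), 177--191.

\bibitem{D} I.~Dimitri\'c, {\it Submanifolds of $E^m$ with harmonic
mean curvature vector}, Bull. Inst. Math. Acad. Sinica 20 (1992),
53--65.

\bibitem{ES} J.~Eells, J.H.~Sampson, {\it Harmonic mappings of
Riemannian manifolds}, Amer. J. Math. 86 (1964), 109--160.

\bibitem{F} Y.~Fu, {\it Biharmonic hypersurfaces with three distinct
principal curvatures in spheres}, arXiv:1412.5726.

\bibitem{FHY} Y.~Fu, M.-C.~Hong, D.~Yang, {\it Biharmonic hypersurfaces
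in space forms}, arXiv:2610.04165.

\bibitem{J} G.Y.~Jiang, {\it 2-harmonic maps and their first and second
variational formulas}, Chinese Ann. Math. Ser. A 7 (1986), 389--402.

\bibitem{MOP} S.~Montaldo, C.~Oniciuc, A.~P\'ampano, {\it Closed
biconservative hypersurfaces in spheres}, arXiv:2201.11169.

\bibitem{R} P.J.~Ryan, {\it Homogeneity and some curvature conditions
for hypersurfaces}, T\^ohoku Math. J. 21 (1969), 363--388.

\bibitem{W} Z.~Wang, {\it Minimality and nonlinear spectral rigidity of
hypersurfaces in real space forms}, arXiv:2610.00214.

\end{thebibliography}

\end{document}
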